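\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{constr}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{New Results on Finite Relation Algebras:\\ The Flexible Atom Conjecture and Ramsey Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two long-standing problems on representing relation algebras over finite sets. First, we prove the flexible atom conjecture: every finite integral relation algebra with a flexible atom has a finite representation. The representation can be taken over a metabelian group of odd order, and over an abelian group when the algebra is commutative. Second, we show that the Ramsey algebra with $m$ colors is representable for every sufficiently large $m$, over an elementary abelian $2$-group of order polynomial in $m$. To our knowledge, representations were known for only finitely many $m$. Both constructions include a cyclotomic placement step that Yuan, Chen, Feng and Ge used for perfect limited magnitude burst correcting codes. Exact local conditions are met by prescribing labels in a small group, and Weil's bound on cyclotomic classes joins the local solutions together.
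\end{abstract}

\section{Introduction}
Relation algebras axiomatize the calculus of binary relations under the Boolean operations, converse and composition. They are studied in algebraic logic, and they serve as composition tables in temporal and spatial reasoning. A basic question is whether a given table is realized by actual relations, preferably on a finite set. Representability of finite relation algebras is undecidable \cite{HH}, so general sufficient conditions are of interest.

A relation algebra is \emph{integral} if its identity element is an atom. For such algebras the question is one about edge colorings. A finite integral relation algebra is determined by the set $\cA$ of its other atoms, called \emph{diversity atoms} or \emph{colors}, by the converse involution $a\mapsto\breve a$ on $\cA$, and by the set
\[
T=\{(a,b,c)\in\cA^3: c\le a;b\},
\]
where $a;b$ denotes composition. The only property of $T$ that we need is the cycle law
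\begin{equation}\label{eq:cycle}
(a,b,c)\in T\iff(\breve a,c,b)\in T\iff(c,\breve b,a)\in T .
\end{equation}
A \emph{representation} on a nonempty set $V$ assigns a color $\kappa(u,v)\in\cA$ to each ordered pair of distinct vertices, subject to the following conditions.
\begin{enumerate}[label=(R\arabic*)]
\item The color $\kappa(v,u)$ is the converse of $\kappa(u,v)$, and every vertex is the first vertex of a pair of each color.
\item For distinct $u,p,v$, we have $(\kappa(u,p),\kappa(p,v),\kappa(u,v))\in T$.
\item If $(a,b,\kappa(u,v))\in T$, then some vertex $p$ satisfies $\kappa(u,p)=a$ and $\kappa(p,v)=b$.
\end{enumerate}
A vertex $p$ as in (R3) is a \emph{witness}. By \eqref{eq:cycle}, it suffices to check (R2) for one ordering of each triangle. The representation is \emph{over a group} $G$ if $G$ acts regularly on $V$ and preserves $\kappa$.

Following Comer \cite{Comer83}, many finite representations have been found by taking $V=\F_q$ and coloring $(u,v)$ by the cyclotomic class of $v-u$. If $q$ is large compared with the number of classes, then Weil's bound provides all witnesses, but it also produces all the triangles that (R2) forbids. Suitable fields have therefore been located by computer search.

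We use cyclotomic classes differently, borrowing the last step of the construction of perfect burst correcting codes of Yuan, Chen, Feng and Ge \cite[Section VIII]{YCFG}. They prescribe the labels of multiplicatively independent numbers, pack the resulting blocks into a small group with singletons filling the gaps, and then apply Weil's bound to put several shifts of a field element into chosen classes. The last step has a long history in design theory \cite{Wilson,BP}.

In our constructions the vertex set is fibered over $\F_q$. Colors along a fiber are read from a linear map to a small group, whose values on independent generators are prescribed. This works like the syndrome map of a group splitting \cite{SS}, and it gives the witnesses that must coexist with forbidden triangles. A cyclotomic class no longer determines a color. It determines which map is used, and Weil's bound then supplies the remaining witnesses.

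We now state the two main results together with the earlier work.

\subsection{Algebras with a flexible atom}
A color $f$ is \emph{flexible} if $(a,b,f)\in T$ for all $a,b\in\cA$. The following result is classical.
\begin{thm}[\cite{Comer84,Maddux85}]
Every finite integral relation algebra with a flexible atom has a representation on a countable set.
\end{thm}
The \emph{flexible atom conjecture} asserts that a finite set suffices; see \cite{Maddux94,AMM}. Jipsen, Maddux and Tuza \cite{JMT} treated the symmetric algebras in which every color is flexible. Alm, Maddux and Manske \cite{AMM} treated the symmetric algebras in which every triple of $T$ involves the flexible atom. Further individual algebras were handled by cyclotomy in \cite{AAL}. We are not aware of an earlier proof in the general case.

\begin{thm}\label{thm:flex}
Every finite integral relation algebra with a flexible atom has a representation over a finite metabelian group of odd order. If the algebra is commutative, the group can be taken abelian.
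\end{thm}

\subsection{Ramsey algebras}
The \emph{Ramsey algebra} with $m$ colors has $\breve a=a$ for all $a$, and $T$ consists of all triples except $(a,a,a)$. It has no flexible atom. A representation is an $m$-coloring of a complete graph without monochromatic triangles, in which every edge lies in a triangle of each other possible type. Whether such colorings exist for all $m$ is a question going back to Comer \cite{Comer83}; see also \cite{Maddux94}. Computer searches gave the following.
\begin{thm}[\cite{Comer83,Kowalski,AM,Alm}]
The Ramsey algebra with $m$ colors is representable for $2\le m\le2000$, except possibly for $m=8$ and $m=13$.
\end{thm}
As far as we know, it was open whether infinitely many Ramsey algebras are representable. We prove that all but finitely many are.

\begin{thm}\label{thm:ramsey}
For every sufficiently large $m$, there are an elementary abelian $2$-group $G$ of order $O(m^{25})$ and a partition $G\setminus\{0\}=A_1\sqcup\cdots\sqcup A_m$ such that
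\[
A_i+A_i=G\setminus A_i,\qquad A_i+A_j=G\setminus\{0\}\quad(i\ne j).
\]
Hence, setting $\kappa(u,v)=i$ for $u+v\in A_i$ represents the Ramsey algebra with $m$ colors.
\end{thm}
The threshold given by the proof is far above $2000$, so finitely many values of $m$ remain undecided.

\section{Preliminaries}
\subsection{Cyclotomic classes}
Let $r\ge2$, let $q\equiv1\pmod r$ be a prime power, and let $g$ generate $\F_q^\times$. The cyclotomic classes of order $r$ are $C_\nu^r=g^\nu\langle g^r\rangle$ for $\nu\in\Z_r$. Multiplicative characters are extended by $\chi(0)=0$.

\begin{thm}[{Weil \cite{Weil}; see \cite[Chapter II]{Schmidt}}]\label{thm:weil}
Let $\chi$ be a multiplicative character of $\F_q$ of order $r$, and let $\psi$ be an additive character, possibly trivial. If $s\ge1$, the elements $b_1,\ldots,b_s\in\F_q$ are distinct, and $0<k_j<r$, then
\[
\Big|\sum_{x\in\F_q}\chi\Big(\prod_{j=1}^s(x+b_j)^{k_j}\Big)\psi(x)\Big|\le s\sqrt q .
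\]
\end{thm}

We need the usual placement result \cite{BP,YCFG} with the variable confined to an additive coset.

\begin{cor}\label{cor:place}
Let $U$ be a coset of an additive subgroup of $\F_q$. Let $s\in\{1,2\}$, let $b_1,\ldots,b_s\in\F_q$ be distinct, and let $\nu_1,\ldots,\nu_s\in\Z_r$. The number of $x\in U$ with $x+b_j\in C_{\nu_j}^r$ for all $j$ differs from $|U|/r^s$ by at most $4\sqrt q$.
\end{cor}
\begin{proof}
The number equals
\[
r^{-s}\sum_{0\le k_1,\ldots,k_s<r}\ \sum_{x\in U\setminus\{-b_1,\ldots,-b_s\}}\ \prod_{j=1}^s\chi\big(g^{-\nu_j}(x+b_j)\big)^{k_j}.
\]
If all $k_j$ vanish, the inner sum is within $2$ of $|U|$. The indicator function of $U$ is a linear combination of additive characters, and the absolute values of its coefficients add up to $1$. By Theorem \ref{thm:weil}, every other inner sum has absolute value at most $2\sqrt q+2$.
\end{proof}

\subsection{Prescribing labels}
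The \emph{nullity} of a finite sequence of vectors is its length minus its rank. The next lemma says that labels can be prescribed almost freely when the nullity is small. It plays the role of the arithmetic labelings in \cite{YCFG}.

\begin{lemma}\label{lem:prescribe}
Let $v_1,\ldots,v_N$ be a sequence of nonzero vectors of nullity at most $\eta$ in an $\F_2$-space $E$. Let $Z$ be a finite $\F_2$-space, and let $K\subset Z$ satisfy $2\eta|K|<|Z|$. There is a set $J$ of at most $2\eta$ indices with the following property: for any values $z_n\in Z$, $n\notin J$, some linear map $\phi:E\to Z$ satisfies
\[
\phi(v_n)=z_n\quad(n\notin J),\qquad \phi(v_n)\notin K\quad(n\in J).
\]
\end{lemma}
\begin{proof}
Select a basis of the span from the sequence. For each of the at most $\eta$ other terms, mark one basis term occurring in its expansion. Let $J$ index these other terms together with the marked ones. Give the unmarked basis terms their prescribed values, and give the marked ones independent uniform values in $Z$. For $n\in J$, the value $\phi(v_n)$ is then uniform on $Z$. The probability that one of these values lies in $K$ is at most $2\eta|K|/|Z|<1$. Extend a successful choice linearly to $E$.
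\end{proof}

\section{Finite representations of algebras with a flexible atom}
This section proves Theorem \ref{thm:flex}. We first build a partial coloring that has no forbidden triangle and already contains every witness. The flexible atom is used only at the end, to color the remaining pairs.

\subsection{The label group}
Let $Z$ be an $\F_5$-space with a basis $\cE$ of size $4|\cA|$, and let $t:\cE\to\cA$ take every value four times. An element of $Z$ is \emph{neutral} if it is not of the form $\eps'-\eps$ with $\eps,\eps'\in\cE$. In particular, $0$ is not neutral. More than half of the elements of $Z$ are neutral, since $|\cE|^2<5^{|\cE|}/2$. Also, a nonzero difference $\eps'-\eps$ determines $\eps$ and $\eps'$. For $e\in\cA$, put
\[
S_e=\{s\in Z:s\text{ is neutral}\}\cup\{\eps'-\eps:\eps,\eps'\in\cE,\ \eps\ne\eps',\ (e,t(\eps),t(\eps'))\in T\}.
\]

\begin{lemma}\label{lem:step}
Let $a,b\in\cA$ and $s\in Z$. Suppose that either $s\notin\cE$, or $s\in\cE$ and $(a,b,t(s))\in T$. Then $s-\eps\in S_a$ for some $\eps\in\cE$ with $t(\eps)=b$.
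\end{lemma}
\begin{proof}
If $s\in\cE$, any $\eps\ne s$ with $t(\eps)=b$ works. Let $s\notin\cE$, and suppose that $s-\eps$ is not neutral. Then $s=\eps+\eps'-\eps''$ with $\eps',\eps''\in\cE$ and $\eps''\ne\eps$. So $s$ has at most three nonzero coordinates, and its $\eps$-coordinate is one of them. This cannot happen for all four $\eps$ with $t(\eps)=b$.
\end{proof}

Let $W$ be the $\F_5$-space with basis
\[
\{d_{k,e,j}:k\in\Z_5,\ e\in\cA,\ 1\le j\le3|Z|\}.
\]
Write $D_{k,e}=\{d_{k,e,j}:1\le j\le 3|Z|\}$ and $D_k=\bigcup_eD_{k,e}$. Let $\sigma$ be the automorphism of $W$ with $\sigma d_{k,e,j}=d_{k+1,e,j}$.

\begin{dfn}\label{dfn:adm}
A linear map $\Phi:W\to Z$ is \emph{admissible} if $\Phi(D_{0,e})=S_e$ for every $e\in\cA$, and $\Phi(d)$ is neutral for every $d\in D_1$.
\end{dfn}

\begin{lemma}\label{lem:adm}
Let $s=\eps'-\eps$ with distinct $\eps,\eps'\in\cE$, and let $x\in W\setminus\{0\}$. Suppose that either $x\in D_{0,e}$ and $s\in S_e$, or $x\notin\pm(D_0\cup D_1)$. Then $\Phi(x)=s$ for some admissible $\Phi$.
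\end{lemma}
\begin{proof}
Start with an admissible map under which, for every $c\in\cA$, each element of $S_c$ has at least three preimages in $D_{0,c}$. It remains admissible after its values on at most two basis vectors are changed, provided that each new value is permitted for its vector. A neutral value is permitted for every basis vector.

If $x\in D_{0,e}$, change the value on $x$ to $s$. If $x=\pm d$ for a basis vector $d\notin D_0\cup D_1$, change the value on $d$ to $\pm s$. If $x=\pm2d$ for a basis vector $d$, change the value on $d$ to $\mp2s$. This element is neutral, because its nonzero coordinates are $\pm2$.

Otherwise, two distinct basis vectors $d,d'$ occur in $x$. With all other values fixed, the equation $\Phi(x)=s$ expresses $\Phi(d')$ as a bijective function of $\Phi(d)$. Since more than half of $Z$ is neutral, some solution makes both values neutral.
\end{proof}

\subsection{The construction}
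An \emph{instruction} is a pair $(\Phi,z)$ with $\Phi$ admissible and $z\in Z$. Let $\cP$ be the set of instructions, and put $r=2|\cP|^2$. By Dirichlet's theorem, there is a prime
\[
q\equiv1+r\pmod{2r},\qquad q>16r^4 .
\]
As in \cite{YCFG}, this congruence is chosen so that $-1\in C_{r/2}^r$. Attach an instruction to each cyclotomic class in such a way that the pairs $(C_\nu^r,C_{\nu+r/2}^r)$, $0\le\nu<r/2$, receive all ordered pairs of instructions. For $y\ne0$, let $\iota(y)$ be the instruction attached to the class of $y$, and choose $\iota(0)\in\cP$ arbitrarily.

\begin{lemma}\label{lem:instr}
Let $\pi,\pi'\in\cP$ and $y,y'\in\F_q$.
\begin{enumerate}[label=(\roman*)]
\item Some $y''$ satisfies $\iota(y''-y)=\pi$ and $\iota(y'-y'')=\pi'$.
\item If $y\ne y'$, some $y''$ satisfies $\iota(y''-y)=\pi$ and $\iota(y''-y')=\pi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $y\ne y'$. Since $q/r^2>4\sqrt q$, Corollary \ref{cor:place} lets us put $y''-y$ and $y''-y'$ into any two classes. This gives both statements. If $y=y'$, then $y''-y\in C_\nu^r$ implies $y'-y''\in C_{\nu+r/2}^r$, so (i) follows from the way the instructions were attached.
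\end{proof}

\begin{constr}\label{con:flex}
Let $V=\Z_5\times\F_q\times W$. The first coordinate of a vertex is its \emph{layer}.
\begin{enumerate}
\item For $d\in D_{k,e}$, the pair $\big((k,y,w),(k,y,w+d)\big)$ receives the color $e$.
\item The \emph{label} of a pair $\big((k,y,w),(k+1,y',w')\big)$ is
\[
s=\Phi\big(\sigma^{-k}(w'-w)\big)+z,\qquad\text{where }(\Phi,z)=\iota(y'-y).
\]
If $s\in\cE$, the pair receives the color $t(s)$.
\end{enumerate}
The reverse of a colored pair receives the converse color. All other pairs are \emph{blank}.
\end{constr}

This partial coloring is invariant under the translations of $\F_q\times W$ and under the map $(k,y,w)\mapsto(k+1,y,\sigma w)$. These generate a group
\[
G\cong\F_q\times(W\rtimes\Z_5),
\]
which is metabelian, has odd order, and acts regularly on $V$.

\subsection{Triangles and witnesses}
\begin{lemma}\label{lem:tri}
Every triangle of Construction \ref{con:flex} without a blank pair satisfies (R2).
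\end{lemma}
\begin{proof}
Colored pairs join equal or consecutive layers, and the $5$-cycle has no triangle. So the triangle lies in one layer or in two consecutive layers. The first possibility would give $\pm d\pm d'\pm d''=0$ for basis vectors $d,d',d''$ of $W$, which is impossible in characteristic $5$. Using $G$, we may assume that the layers are $0$ and $1$. The two vertices sharing a layer have the same $\F_q$-coordinate. Hence both pairs between the layers use the same instruction $(\Phi,z)$.

If two vertices lie in layer $1$, the two labels are elements of $\cE$ that differ by $\Phi(d)$ for some $d\in D_1$. This is impossible, since $\Phi(d)$ is neutral.

The triangle therefore consists of $u=(0,y,w)$, $p=(0,y,w+d)$ with $d\in D_{0,e}$, and a vertex $v$ in layer $1$. Let $\eps'$ and $\eps$ be the labels of $(u,v)$ and $(p,v)$. Then $\eps'-\eps=\Phi(d)\in S_e$, and this element is not neutral. By the definition of $S_e$ and the uniqueness of nonzero differences, $(e,t(\eps),t(\eps'))\in T$. This is (R2).
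\end{proof}

\begin{lemma}\label{lem:wit}
Let $u\ne v$ and $a,b\in\cA$. Suppose that $(u,v)$ is blank or that $(a,b,\kappa(u,v))\in T$. Then, in Construction \ref{con:flex}, some vertex $p$ satisfies $\kappa(u,p)=a$ and $\kappa(p,v)=b$.
\end{lemma}
\begin{proof}
By \eqref{eq:cycle}, the statement is unchanged when $(u,v,a,b)$ is replaced with $(v,u,\breve b,\breve a)$. Using this and the action of $G$, assume that
\[
u=(0,y,w),\qquad v=(k,y',w'),\qquad k\in\{0,1,2\}.
\]
Put $x=w'-w$. If $k=0$, we may further assume that $x\notin-D_0$.

\emph{Case 1: $k=1$.} Let $s$ be the label of $(u,v)$, and let $(\Phi,z)=\iota(y'-y)$. Lemma \ref{lem:step} gives $\eps$ with $t(\eps)=b$ and $s-\eps\in S_a$. Since $\Phi$ is admissible, $\Phi(d)=s-\eps$ for some $d\in D_{0,a}$. Take $p=(0,y,w+d)$. Then $(u,p)$ has color $a$, and $(p,v)$ has label $\eps$.

\emph{Case 2: $k=2$, or $k=0$ and $y\ne y'$.} Take $p=(1,y'',0)$. By Lemma \ref{lem:instr}, the choice of $y''$ lets us prescribe the instructions on both pairs joining $p$ to $u$ and $v$. The second entry of an instruction is arbitrary, so both labels can be any elements of $\cE$. Thus both colors can be prescribed.

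\emph{Case 3: $k=0$, $y=y'$ and $x\notin\pm D_1$.} Choose distinct $\eps,\eps'$ with $t(\eps')=a$ and $t(\eps)=\breve b$. If $x\in D_{0,e}$, then $(a,b,e)\in T$. By \eqref{eq:cycle} we get $(e,\breve b,a)\in T$, and so $\eps'-\eps\in S_e$. If $x\notin D_0$, then $x\notin\pm(D_0\cup D_1)$. In both situations, Lemma \ref{lem:adm} gives an admissible $\Phi$ with $\Phi(x)=\eps'-\eps$. Take $p=(1,y'',0)$, where $\iota(y''-y)=(\Phi,\eps'+\Phi(w))$. The pairs $(u,p)$ and $(v,p)$ have labels $\eps'$ and $\eps$, as required.

\emph{Case 4: $k=0$, $y=y'$ and $x\in\pm D_1$.} Choose distinct $\eps,\eps'$ with $t(\eps)=\breve a$ and $t(\eps')=b$. Since $\sigma x\in\pm D_2$, Lemma \ref{lem:adm} gives an admissible $\Phi$ with $\Phi(\sigma x)=\eps'-\eps$. Take $p=(-1,y'',0)$, where $\iota(y-y'')=(\Phi,\eps-\Phi(\sigma w))$. The pairs $(p,u)$ and $(p,v)$ have labels $\eps$ and $\eps'$, as required.
\end{proof}

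\begin{proof}[Proof of Theorem \ref{thm:flex}]
Let $f$ be flexible. Since $|G|$ is odd, no element of $G$ interchanges two vertices. Hence no $G$-orbit of blank ordered pairs is its own reverse. For every two mutually reverse orbits, color one with $f$ and the other with $\breve f$.

Condition (R1) holds by the construction. A triangle containing a formerly blank pair has an ordering with $\kappa(u,v)=f$, so it satisfies (R2). The other triangles satisfy (R2) by Lemma \ref{lem:tri}. Lemma \ref{lem:wit} gives (R3). This proves the first assertion.

Now suppose that the algebra is commutative, so that $(a,b,c)\in T$ implies $(b,a,c)\in T$. Modify the construction by identifying $d_{k,e,j}$ with $d_{0,e,j}$ for all $k$, and by dropping the condition on $D_1$ from Definition \ref{dfn:adm}. Then $\sigma$ is the identity and $G$ is abelian. Lemma \ref{lem:adm} holds with the same proof, and so does Lemma \ref{lem:wit}, where the argument of Case 3 now covers all pairs with $k=0$ and $y=y'$.

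In Lemma \ref{lem:tri} there is one new possibility. It consists of a vertex $u$ in layer $0$ and vertices $p,v$ in layer $1$, with $v$ obtained from $p$ by adding some $d\in D_{0,e}$. If $\eps$ and $\eps'$ are the labels of $(u,p)$ and $(u,v)$, then $\eps'-\eps\in S_e$. Hence $(e,t(\eps),t(\eps'))\in T$. Commutativity gives $(t(\eps),e,t(\eps'))\in T$, which is (R2).
\end{proof}

The group obtained here is very large in terms of $|\cA|$.
\begin{prob}
Does every finite integral relation algebra with a flexible atom have a representation on $|\cA|^{O(1)}$ points?
\end{prob}

\section{Existence of representations of Ramsey algebras}
This section proves Theorem \ref{thm:ramsey}. There is no flexible color to fill the gaps, so every fiber must be partitioned exactly. The group will be $G=\F_q\times E$. We first cover $\F_q^\times$ by $m$ sum-free sets, which gives each nonzero $x$ a short list of colors. We then divide the fiber over $x$ among the colors in its list. In characteristic $2$, a set $B$ is \emph{sum-free} if $x_1+x_2+x_3\ne0$ for all $x_1,x_2,x_3\in B$.

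Throughout, $m$ is sufficiently large and implied constants are absolute. Let $Q$ be the largest power of $2$ with $100(Q-1)\le m$, so that $m\le300(Q-1)$. Put
\[
q=Q^{24},\qquad r=Q^4-1,
\]
and regard $\F_q$ as a $24$-dimensional space over $\F_Q$. We index the colors by a set $\cI$ of size $m$ with
\[
\{1,\ldots,100\}\times\F_Q^\times\subset\cI\subset\{1,\ldots,300\}\times\F_Q^\times .
\]

\subsection{A cover by sum-free sets}
\begin{lemma}\label{lem:forms}
There are $\F_Q$-linear forms $\alpha_p,\beta_p,\gamma_p:\F_q\to\F_Q$, $1\le p\le300$, such that:
\begin{enumerate}[label=(\roman*)]
\item the six forms belonging to any two distinct indices are linearly independent;
\item for each $x\ne0$, at most $24$ indices $p$ satisfy $\alpha_p(x)\big(\beta_p(x)+\alpha_p(x)\gamma_p(x)\big)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the forms independently and uniformly. Condition (i) fails with probability $o(1)$. For fixed $x\ne0$, the equations in (ii) hold independently, each with probability at most $2/Q$. Hence (ii) fails with probability at most $Q^{24}\binom{300}{25}(2/Q)^{25}=o(1)$.
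\end{proof}

For $i=(p,c)\in\cI$, define $\lambda_i=c^{-1}\alpha_p$ and $\mu_i=c^{-2}(\beta_p+c\gamma_p)$. By Lemma \ref{lem:forms}(i),
\begin{equation}\label{eq:indep}
\lambda_i,\ \mu_i,\ \mu_j\ \text{ are linearly independent whenever } i\ne j .
\end{equation}
Put
\[
B_i=\big\{x\in\F_q:\lambda_i(x)\mu_i(x)\ne0,\ 1\in\{\lambda_i(x),\mu_i(x)\}\big\},\qquad
L(x)=\{i\in\cI:x\in B_i\}.
\]
Sum-free sets built from a few affine subspaces are familiar from binary codes of covering radius $2$; compare \cite{GDT}.

\begin{lemma}\label{lem:lists}
Each $B_i$ is sum-free, and $76\le|L(x)|\le900$ for all $x\ne0$.
\end{lemma}
\begin{proof}
Suppose three elements of $B_i$ add up to zero. One of $\lambda_i,\mu_i$ equals $1$ on two of them. It then vanishes on the third, a contradiction.

Fix $x\ne0$ and $p$. The equation $\lambda_{(p,c)}(x)=1$ has at most one solution $c$, and $\mu_{(p,c)}(x)=1$ has at most two. Thus $|L(x)|\le900$. At least $76$ indices $p\le100$ do not satisfy the equation in Lemma \ref{lem:forms}(ii). For each of them, $(p,\alpha_p(x))\in L(x)$.
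\end{proof}

\begin{lemma}\label{lem:base}
Let $i,j\in\cI$ and $\nu,\nu'\in\Z_r$.
\begin{enumerate}[label=(\roman*)]
\item If $i\ne j$, then both $B_i\cap B_j$ and $B_i\setminus B_j$ meet $C_\nu^r$.
\item Let $z\ne0$, and suppose that $i\ne j$ or $z\notin B_i$. Then some $x\in B_i\cap C_\nu^r$ satisfies $x+z\in B_j\cap C_{\nu'}^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be an affine $\F_Q$-subspace of codimension at most $2$, and delete at most two hyperplanes of $U$. Apply Corollary \ref{cor:place} to $U$ and to the deleted hyperplanes. The number of remaining points that satisfy the one or two required class conditions is at least
\[
(1-2/Q)\,Q^{22}/r^2-12Q^{12}>0 .
\]
So it suffices to find a set of this kind on which the conditions involving $B_i$ and $B_j$ hold.

Suppose $i\ne j$. For any $z$, including $z=0$, the conditions
\[
\mu_i(x)=\mu_j(x+z)=1,\qquad\lambda_i(x)\ne0,\qquad\lambda_j(x+z)\ne0
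\]
give $x\in B_i$ and $x+z\in B_j$. The conditions $\mu_i(x)=1$, $\mu_j(x)=0$, $\lambda_i(x)\ne0$ give $x\in B_i\setminus B_j$. Both sets are of the required kind by \eqref{eq:indep}.

Now suppose $i=j$ and $z\notin B_i$. If $\lambda_i(z)=0$, use $\lambda_i(x)=1$ and $\mu_i(x)\notin\{0,\mu_i(z)\}$. The case $\mu_i(z)=0$ is symmetric. Otherwise $\lambda_i(z),\mu_i(z)\notin\{0,1\}$, and we use $\lambda_i(x)=1$ and $\mu_i(x)=1+\mu_i(z)$. In each case, both $x$ and $x+z$ lie in $B_i$.
\end{proof}

\subsection{The fiber over zero}
Put $d=1100$, and let $E=\F_2^n$, where $2dm\le2^n<4dm$. Thus $|E|=\Theta(Q)$.

\begin{lemma}\label{lem:zero}
There is a partition $E\setminus\{0\}=\bigsqcup_{i\in\cI}M_i$ into sum-free sets of size at least $d$ such that, for every $x\in\F_q^\times$, the set $\bigcup_{i\in L(x)}M_i$ has nullity at most $24$.
\end{lemma}
\begin{proof}
First partition $E\setminus\{0\}$ into sets $R_1,\ldots,R_n$, where the vectors of $R_h$ have $h$th coordinate $1$ and $|R_h|\ge\lfloor2^{n-1}/n\rfloor$. To do so, choose $\lfloor2^{n-1}/n\rfloor$ unused eligible vectors for each $h$ in turn, and then assign each remaining vector to one of its nonzero coordinates. Every $R_h$ is sum-free.

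We have
\[
\sum_h\Big\lceil\frac{|R_h|}{5d}\Big\rceil\le\frac{4m}5+n\le m\le2m-1-n\le\sum_h\Big\lfloor\frac{|R_h|}d\Big\rfloor .
\]
Hence there are integers $m_h$ with $|R_h|/(5d)\le m_h\le|R_h|/d$ and $\sum_hm_h=m$. Allot $m_h$ colors to $R_h$, and fix sizes for them between $d$ and $5d$ with sum $|R_h|$. Independently for each $h$, choose a uniformly random partition of $R_h$ into sets $M_i$ of these sizes.

Fix $x\ne0$, and reveal the at most $4500d$ elements of $\bigcup_{i\in L(x)}M_i$ one at a time. Given the earlier ones, each element is uniform on a set of size $\Omega(Q/\log Q)$. The span of the earlier ones has size at most $2^{4500d}=O(1)$. Thus the probability that at least $25$ elements fall into the span of their predecessors is $O((\log Q/Q)^{25})$. A union bound over the fewer than $Q^{24}$ values of $x$ finishes the proof.
\end{proof}

\subsection{Packing the other fibers}
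Fix the sets $M_i$. For $x\ne0$, call a partition $E=\bigsqcup_{k\in L(x)}I_k$ \emph{good} if
\begin{equation}\label{eq:good}
I_k+M_k=E\setminus I_k\qquad\text{for all }k\in L(x).
\end{equation}
In other words, $I_k$ is a maximal independent set in the Cayley graph of $E$ with connection set $M_k$. The parts of a good partition are nonempty, and every translate of a good partition is good.

\begin{lemma}\label{lem:pack}
Let $x\ne0$, $i,j\in L(x)$ and $w\in E\setminus\{0\}$. If $i=j$, assume that $w\notin\bigcup_{k\in L(x)}M_k$. Then there is a good partition with $0\in I_i$ and $w\in I_j$.
\end{lemma}
\begin{proof}
Write $L=L(x)$, and let $Z$ be an $\F_2$-space with $|Z|/2\le|L|<|Z|$. By Lemma \ref{lem:lists}, $128\le|Z|\le1024$. Let $K$ be a subgroup of $Z$ of order $2$. Put $K_k=K$ for $|Z|-|L|$ colors $k\in L$, including $i$, and put $K_k=\{0\}$ for the others. Then $\sum_{k\in L}|K_k|=|Z|$.

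We apply Lemma \ref{lem:prescribe} with $\eta=25$, which is possible because $2\eta|K|=100<|Z|$. If $i\ne j$, the sequence consists of the elements of $\bigcup_{k\in L}M_k$ followed by $w$. If $i=j$, it consists of the images of these elements in $E/\langle w\rangle$, which are nonzero by assumption. In both cases the nullity is at most $25$ by Lemma \ref{lem:zero}.

At least $d-50\ge|Z|$ terms from each $M_k$ lie outside the exceptional set $J$. Prescribe their values so that they cover exactly $Z\setminus K_k$. If $i\ne j$ and the last term $w$ lies outside $J$, give it a value outside $K$. We obtain a linear map $\phi:E\to Z$ with
\[
\phi(M_k)=Z\setminus K_k\qquad(k\in L).
\]
Moreover, $\phi(w)\notin K$ if $i\ne j$, and $\phi(w)=0$ if $i=j$.

Next we partition $Z$ into blocks $P_k$, where $P_k$ is a coset of $K_k$. Put $P_i=K$, and put $P_j=\phi(w)+K_j$ if $j\ne i$. Place the other blocks of size $2$ in untouched cosets of $K$. There is room for them, since the total size is $|Z|$ and at most one coset is partly occupied. The remaining singleton blocks fill the remaining points.

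Set $I_k=\phi^{-1}(P_k)$. A vector $v$ lies in $I_k+M_k$ if and only if
\[
\phi(v)\in P_k+(Z\setminus K_k)=Z\setminus P_k .
\]
This is \eqref{eq:good}. By construction, $0\in I_i$ and $w\in I_j$.
\end{proof}

\subsection{The construction}
As in the previous section, each cyclotomic class carries one instruction. Here an instruction is a request of one of two types.
\begin{itemize}
\item The request $(i,w)$, where $i\in\cI$ and $w\in E$, asks that $w\in I_i$. It is \emph{feasible} at $x$ if $i\in L(x)$.
\item The request $(i,j,w)$, where $i,j\in\cI$ and $w\in E\setminus\{0\}$, asks that $0\in I_i$ and $w\in I_j$. It is \emph{feasible} at $x$ if the hypotheses of Lemma \ref{lem:pack} hold.
\end{itemize}
By Lemma \ref{lem:pack}, every $x\ne0$ has a good partition, and any feasible request of the second type is met by one. A feasible request of the first type is met by translating a good partition. There are at most $(m+m^2)|E|=O(Q^3)$ requests, which is less than $r$.

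\begin{constr}\label{con:ramsey}
Assign distinct cyclotomic classes of order $r$ to the requests. For each $x\in\F_q^\times$, choose a good partition $E=\bigsqcup_{k\in L(x)}I_k^x$. If the class of $x$ carries a request that is feasible at $x$, choose the partition to meet it. In $G=\F_q\times E$, put
\[
A_i=(\{0\}\times M_i)\cup\bigcup_{x\in B_i}(\{x\}\times I_i^x),\qquad i\in\cI .
\]
\end{constr}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
The sets $A_i$ of Construction \ref{con:ramsey} are nonempty and partition $G\setminus\{0\}$. Also, $|G|=Q^{24}|E|=O(m^{25})$.

Suppose three elements of $A_i$ add up to zero. Their first coordinates cannot all be nonzero, since $B_i$ is sum-free. They cannot all be zero, since $M_i$ is sum-free. So they are $0,x,x$ with $x\in B_i$, and this contradicts \eqref{eq:good}. Hence $A_i+A_i\subset G\setminus A_i$. Moreover, $0\in A_i+A_j$ holds exactly when $i=j$.

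It remains to show that a nonzero $(z,w)\in G$ lies in $A_i+A_j$, unless $i=j$ and $(z,w)\in A_i$.

\emph{Case 1: $z\ne0$, and $i\ne j$ or $z\notin B_i$.} By Lemma \ref{lem:base}(ii), there is $x\in B_i$ in the class of the request $(i,w)$ such that $x+z\in B_j$ lies in the class of the request $(j,0)$. Both requests are feasible at these points. Thus $(x,w)\in A_i$ and $(x+z,0)\in A_j$, and their sum is $(z,w)$.

\emph{Case 2: $i=j$ and $z\in B_i$.} Here $w\notin I_i^z$, so $w\in I_i^z+M_i$ by \eqref{eq:good}. Hence $(z,w)\in A_i+A_i$.

\emph{Case 3: $z=0$.} If $i\ne j$, Lemma \ref{lem:base}(i) gives $x\in B_i\cap B_j$ in the class of the request $(i,j,w)$. If $i=j$, then $w\in M_k$ for some $k\ne i$, and the same lemma gives $x\in B_i\setminus B_k$ in that class. In either situation the request is feasible at $x$. Thus $(x,0)\in A_i$ and $(x,w)\in A_j$, and their sum is $(0,w)$.
\end{proof}

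\begin{prob}
Decide whether the Ramsey algebra with $m$ colors is representable for every $m\ge2$, and in particular for $m=8$ and $m=13$.
\end{prob}

\section{Conclusion}
We have applied a labeling and placement method to relation algebras. It proves the flexible atom conjecture in full, with representations over finite groups of odd order. It also shows that all but finitely many Ramsey algebras are representable. We did not optimize the sizes of the groups or the threshold on the number of colors. Smaller representations and the remaining Ramsey algebras are left open.

\end{document}
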